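\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\JJ}{{\mathbf J}}
\newcommand{\qM}{$q$-matroid}
\newcommand{\qMat}[1]{\mbox{$q$-\textbf{Mat}$^{\mbox{\scriptsize\sf #1}}$}}
\newcommand{\spa}[1]{\langle #1\rangle}
\newcommand{\id}{{\rm id}}
\renewcommand{\labelenumi}{(\alph{enumi})}

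\begin{document}

\title{Coproducts and Other Finite Colimits in Categories of $q$-Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Gluesing-Luerssen and Jany introduced six categories of \qM{}s and proved that only the one with linear weak maps has coproducts.
For each of the other five we determine exactly which finite families of \qM{}s have a coproduct.
We then show that their positive result is best possible in two ways.
No category of weak maps that contains the linear weak maps and a nonlinear map has coproducts.
Furthermore, with linear weak maps all colimits of a given finite shape exist only if they reduce to coproducts and splittings of idempotents.
Finally, we decide the existence of coequalizers, pushouts, products, equalizers and pullbacks in all six categories, which answers a question of these authors.
\end{abstract}

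\section{Introduction}\label{S-Intro}

A \qM{} is a finite-dimensional vector space over~$\F_q$ together with a rank function on its subspaces.
Interest in these objects comes largely from rank-metric codes, for which they play the role that classical matroids play for block codes; see \cite{JuPe18,GJLR19}.
Much of classical matroid theory has a $q$-analogue \cite{BCJ22}, but the direct sum is a delicate case.
It was defined by Ceria and Jurrius \cite{CeJu21} and studied further in \cite{GLJ23Cyc}.

In \cite{GLJ23} Gluesing-Luerssen and Jany approached the direct sum through its universal property.
Their maps between \qM{}s are $\cL$-maps, that is, possibly nonlinear maps that send subspaces onto subspaces.
Such a map may be weak, strong or rank-preserving, and one may or may not insist on linearity.
This results in six categories.
The main result of \cite{GLJ23} states that the direct sum is a coproduct for linear weak maps, whereas in the other five categories one particular pair, two copies of the uniform \qM{} of rank~$1$ on~$\F_q^2$, has no coproduct.
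This leaves open which other pairs have a coproduct.
The authors also ask about products, equalizers, pullbacks and pushouts \cite[Open Problem~(2)]{GLJ23}.
For classical matroids with strong maps the answers are collected in \cite{HePa18}.
For \qM{}s, further properties of strong maps appear in \cite{Ja22,CJJ24}, but we know of no work on these two questions.

In this paper we answer both.
Our tool for nonlinear maps is a structure theorem, proved in Section~\ref{S-Maps}: an $\cL$-map whose image has dimension at least~$2$ acts like a linear map on the $1$-spaces of some subspace and vanishes outside that subspace.

In Section~\ref{S-Copr} we characterize the finite families of nonzero \qM{}s that have a coproduct.
For linear strong maps, all members but at most one must be the direct sum of a free and a trivial \qM{}.
For linear rank-preserving maps, all but at most one must be trivial.
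For weak or strong $\cL$-maps no family with at least two members has a coproduct, and for rank-preserving $\cL$-maps there is an exceptional class over~$\F_2$.
Whenever a coproduct exists, it is the direct sum.
We also look beyond the six categories: among all categories that lie between the linear strong maps and the weak maps, the linear weak maps form the largest one with coproducts.

Section~\ref{S-Colim} treats colimits of an arbitrary finite shape~$\JJ$.
For linear weak maps we prove that all colimits of shape~$\JJ$ exist if and only if each connected component of~$\JJ$ is filtered.
A finite filtered colimit merely splits an idempotent, and so the coproducts found in \cite{GLJ23} are the only nontrivial kind of colimit that always exists in this category.
We classify the shapes in the other five categories as well, with one exception: for the two categories of strong and of rank-preserving $\cL$-maps we obtain only a necessary and a sufficient condition if~$q$ is an odd prime.
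This exception does not affect coequalizers or pushouts.

In Section~\ref{S-Lim} we turn to limits.
The category with linear strong maps turns out to be equivalent to its opposite.
Corollary~\ref{C-Table} lists the standard limits and colimits for all six categories and all~$q$.
The short Section~\ref{S-Classes} settles the existence of coproducts when maps that agree on subspaces are identified.

\medskip
\textbf{Notation:}
We write $\F=\F_q$. All vector spaces are finite-dimensional over~$\F$, and $\cL(E)$ is the set of subspaces of~$E$.
A subspace of dimension~$k$ is called a $k$-space.
For a finite set~$S$ we denote by $\F[S]$ the vector space with basis~$S$.
The embeddings and projections of a direct sum of vector spaces are denoted by~$\iota_i$ and~$\pi_i$.
For categorical terminology we refer to \cite{ML98}.

\section{Basic Notions of $q$-Matroids and Their Maps}\label{S-Basic}

\begin{defi}
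A \emph{\qM} is a pair $\cM=(E,\rho)$ consisting of a vector space~$E$ and an integer-valued map~$\rho$ on $\cL(E)$ that is monotone and satisfies
$0\le\rho(V)\le\dim V$ and $\rho(V+W)+\rho(V\cap W)\le\rho(V)+\rho(W)$ for all $V,W\le E$.
Its \emph{rank} is~$\rho(E)$. We call~$\cM$ \emph{trivial} if $\rho(E)=0$ and \emph{nonzero} if $E\ne0$.
\end{defi}

We recall some standard facts from \cite{JuPe18,BCJ22}. Submodularity implies
\begin{equation}\label{e-unit}
  \rho(W)\le\rho(V)+\dim W/V\quad\text{for }V\le W.
\end{equation}
A subspace is a \emph{flat} if every larger subspace has larger rank.
The \emph{closure}~$\overline V$ is the smallest flat containing~$V$, and also the largest subspace containing~$V$ of rank~$\rho(V)$.
The \emph{loop space} $L=\overline 0$ contains all subspaces of rank~$0$, and $\rho(V+L)=\rho(V)$ for all~$V$.
The \emph{uniform} \qM{} $\cU_k(E)$ has rank function $\min\{k,\dim V\}$, and it is \emph{free} if $k=\dim E$.
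We set $\cO=\cU_0(\F)$.
The \emph{truncation} of~$\cM$ to rank~$k$ has rank function $\min\{k,\rho(V)\}$.
The \emph{restriction} $\cM|_X$ is the \qM{} on $X\le E$ with rank function~$\rho$. Its flats are the intersections of~$X$ with the flats of~$\cM$.
The \emph{contraction} $\cM/K$ is the \qM{} on $E/K$ with rank function $V/K\mapsto\rho(V)-\rho(K)$. Its flats are the spaces $F/K$, where $F\ge K$ is a flat of~$\cM$.
Finally, if $f:E'\longrightarrow E$ is linear, then $V\mapsto\rho(f(V))$ is a rank function on~$E'$.

\begin{defi}
A \qM{} $(E,\rho)$ with loop space~$L$ is \emph{quasi-free} if $\rho(E)=\dim E/L$.
By~\eqref{e-unit} this is equivalent to $\rho(V)=\dim(V+L)/L$ for all $V\le E$.
\end{defi}

\begin{defi}[\mbox{\cite[Def.~3.1, 3.10, 4.1]{GLJ23}}]
A map $\phi:E\longrightarrow E'$ is an \emph{$\cL$-map} if $\phi(V)$ is a subspace for each $V\le E$.
An $\cL$-map from $(E,\rho)$ to $(E',\rho')$ is \emph{weak} if $\rho'(\phi(V))\le\rho(V)$ for all~$V$, \emph{rank-preserving} if equality holds for all~$V$, and \emph{strong} if pre-images of flats are flats.
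The categories of \qM{}s with these maps are \qMat{w}, \qMat{rp} and \qMat{s}.
Their subcategories of linear maps are \qMat{l-w}, \qMat{l-rp} and \qMat{l-s}.
\end{defi}

The following facts are immediate from the descriptions above; see also \cite[Prop.~3.13, 3.14]{GLJ23}.

\begin{rem}\label{R-Basic}\
\begin{enumerate}
\item The embedding $\cM|_X\longrightarrow\cM$ is a morphism in all six categories. A morphism into~$\cM$ with image in~$X$ is a morphism into $\cM|_X$.
\item The projection $\cM\longrightarrow\cM/K$ is strong. A strong map on~$\cM$ that is constant on each coset of~$K$ induces a strong map on $\cM/K$.
If~$K$ lies in the loop space, both statements also hold for rank-preserving maps.
\item Every $\cL$-map into a trivial \qM{} is weak and strong, and it is rank-preserving if its domain is trivial as well.
Every linear map on a free \qM{} is weak.
\item The \qM{}~$\mathbf 0$ on the zero space is an initial object in all six categories.
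\end{enumerate}
\end{rem}

Let $\cM_i=(E_i,\rho_i)$, $i=1,\ldots,n$, be \qM{}s and $E=E_1\oplus\cdots\oplus E_n$.
Their \emph{direct sum} is $\cS=(E,\rho)$, where
\begin{equation}\label{e-DS}
  \rho(V)=\min_X f_X(V),\qquad f_X(V)=\sum_{i=1}^n\rho_i(X_i)+\dim(V+X)/X,
\end{equation}
and~$X$ runs through the subspaces $X_1\oplus\cdots\oplus X_n$ with $X_i\le E_i$.
For $n=2$ this agrees with the formula $\min_{Y\le V}\big(\sum_i\rho_i(\pi_i(Y))+\dim V/Y\big)$ of \cite[Thm.~5.2]{GLJ23}; take $Y=V\cap X$ in one direction and $X_i=\pi_i(Y)$ in the other.
The next result is known, and we include a short proof for~$n$ summands.

\begin{theo}[\mbox{\cite{CeJu21}, \cite[Sec.~5]{GLJ23}}]\label{T-DS}\
\begin{enumerate}
\item $\cS$ is a \qM{}, and $\rho(\bigoplus_i V_i)=\sum_i\rho_i(V_i)$ for all $V_i\le E_i$.
In particular, each $\iota_i:\cM_i\longrightarrow\cS$ is a morphism in all six categories.
\item If $\cM_2,\ldots,\cM_n$ are trivial, then $\rho(V)=\rho_1(\pi_1(V))$ for all $V\le E$.
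\item $(\cS,\iota_1,\ldots,\iota_n)$ is a coproduct in \qMat{l-w}.
\end{enumerate}
\end{theo}

\begin{proof}
(a) Clearly~$\rho$ is monotone and $0\le\rho(V)\le f_0(V)=\dim V$.
Submodularity follows from
$f_{X+X'}(V+V')+f_{X\cap X'}(V\cap V')\le f_X(V)+f_{X'}(V')$,
which holds because each~$\rho_i$ is submodular and $(V\cap V')+(X\cap X')\le(V+X)\cap(V'+X')$.
For $V=\bigoplus_iV_i$ we have $f_X(V)\ge\sum_i\rho_i(V_i)$ by~\eqref{e-unit}, with equality for $X=V$.
\\
(b) We may take $X_i=E_i$ for $i\ge2$, and then $X_1=\pi_1(V)$ is optimal by~\eqref{e-unit}.
\\
(c) Let $\tau_i:\cM_i\longrightarrow(E',\rho')$ be linear weak maps and $\epsilon=\sum_i\tau_i\pi_i$.
Then $\rho'(\epsilon(V))\le\rho'(\epsilon(X))+\dim(V+X)/X\le f_X(V)$ for every~$X$. Hence~$\epsilon$ is weak.
\end{proof}

By~(b), the quasi-free \qM{}s are the direct sums of a free and a trivial \qM{}.

\section{The Structure of $\cL$-Maps}\label{S-Maps}

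Let $\phi:E\longrightarrow E'$ be an $\cL$-map.
Counting vectors shows that $\dim\phi(V)\le\dim V$, with equality if and only if~$\phi$ is injective on~$V$.
In particular, $\phi(\spa v)=\spa{\phi(v)}$ for all~$v$.
Any map that sends each $1$-space onto the same subspace as~$\phi$ does is again an $\cL$-map, and it is weak, strong or rank-preserving whenever~$\phi$ is.
Moreover, every map $h:E\longrightarrow\F$ satisfying $h(\lambda v)=\lambda h(v)$ for all~$\lambda$ and~$v$ is an $\cL$-map.
Thus $\cL$-maps with a $1$-dimensional image can vanish on any proper subset of the $1$-spaces.
All other nonzero $\cL$-maps are rigid, as we show next.

The result is related to the characterizations of maps between projective spaces that are induced by semi-linear maps, which go back to Brauner; see the survey \cite{Hav}.
A difference is that the zero set of an $\cL$-map need not be a subspace \cite[Ex.~3.3(b)]{GLJ23}.

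\begin{theo}\label{T-LMap}
Let $\phi:E\longrightarrow E'$ be an $\cL$-map with $\dim\phi(E)\ge2$.
Let $S_\phi$ be the span of $\{x\in E\mid\phi(x)\ne0\}$ and $K_\phi=\{x\in S_\phi\mid\phi(x)=0\}$.
Then $K_\phi$ is a subspace, and
\begin{equation}\label{e-LMap}
  \spa{\phi(x)}=\spa{\phi(y)}\Longleftrightarrow\spa x+K_\phi=\spa y+K_\phi\quad\text{for all }x,y\in S_\phi.
\end{equation}
If $q=2$, then~$\phi$ is linear on~$S_\phi$.
\end{theo}

\begin{proof}
Call a $1$-space~$P$ \emph{colored}, with color $\phi(P)$, if $\phi(P)\ne0$.
Call a $2$-space \emph{rainbow} if~$\phi$ is injective on it.
The $1$-spaces of a rainbow space are all colored and have distinct colors, and a $2$-space containing two different colors is rainbow.
By assumption there are at least two colors.

\underline{Claim 1:} Let $P\ne P'$ have the same color and let~$Q$ have a different color.
Then $T=P+P'+Q$ contains exactly one uncolored $1$-space~$N$.
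Moreover, $N=(P+P')\cap(Q+Q')$ for some $Q'\ne Q$ with the color of~$Q$.
\\
The space $P+P'$ is not rainbow and thus does not contain~$Q$. Hence $\dim T=3$.
Since~$\phi$ is not injective on~$T$, we have $\dim\phi(T)=2$.
The space $P'+Q$ is rainbow, and therefore so is $P+R$ for each $1$-space $R\le P'+Q$ other than~$P'$.
These spaces cover $T\setminus(P+P')$. Thus all $1$-spaces of~$T$ outside $P+P'$ are colored.
Now choose such an~$R$ with $R\ne Q$.
Then $\phi(P+R)=\phi(T)$, and so $P+R$ contains a $1$-space $Q'\ne Q$ with the color of~$Q$.
The $2$-spaces $P+P'$ and $Q+Q'$ of~$T$ are mapped onto distinct $1$-spaces, and hence they meet in an uncolored $1$-space~$N$.
Applying the above to $Q,Q',P$ shows that all $1$-spaces of~$T$ outside $Q+Q'$ are colored as well. This proves the claim.

Set $A=\{x\in E\mid\phi(x)\ne0\}$ and
\[
  K=\{k\in E\mid\spa{\phi(z+\lambda k)}=\spa{\phi(z)}\text{ for all }z\in A,\ \lambda\in\F\}.
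\]
Then~$K$ is a subspace of~$S_\phi$ with $A+K=A$, and thus $K\cap A=\emptyset$.

\underline{Claim 2:} If $P\ne P'$ have the same color, then $P+P'=P+N$ for a $1$-space $N\le K$.
\\
Let~$N$ be as in Claim~1. It is the only uncolored $1$-space of $P+P'$ and hence does not depend on~$Q$.
For every~$Q$ whose color differs from that of~$P$, the space $N+Q$ is not rainbow, and~$N$ is its only uncolored $1$-space.
Thus all its other $1$-spaces have the color of~$Q$.
The same argument for the pair $Q,Q'$ in place of $P,P'$ gives this conclusion for the $1$-spaces that have the color of~$P$. Hence $N\le K$.

Two independent vectors of~$A$ span either a rainbow space or a space as in Claim~2.
It follows that $A\cup K$ is a subspace. Therefore $S_\phi=A\cup K$ and $K_\phi=K$.
Now~\eqref{e-LMap} follows from Claim~2 and the definition of~$K$.

Let $q=2$ and $x,y\in S_\phi$. If one of $x,\,y,\,x+y$ lies in~$K$, then~\eqref{e-LMap} gives $\phi(x+y)=\phi(x)+\phi(y)$.
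Otherwise $\spa{x,y}$ is rainbow, and $\phi(x+y)$ is the third nonzero vector of its image, which is again $\phi(x)+\phi(y)$.
\end{proof}

\begin{cor}\label{C-Rigid}
Let $E=W\oplus Y$ with $\dim W\ge2$, and let~$\xi$ be an $\cL$-map on~$E$ such that $\epsilon\circ\xi$ is the projection onto~$W$ for some $\cL$-map~$\epsilon$.
Suppose $\xi(w+y)=\xi(w+y')$ for some $w\in W\setminus0$ and $y,y'\in Y$.
Then $\spa{\xi(x+y-y')}=\spa{\xi(x)}$ for all $x\in E$.
\end{cor}

\begin{proof}
We have $\dim\xi(E)\ge2$, and~$\xi$ has no zeros outside~$Y$. Hence $S_\xi=E$ and $K_\xi\le Y$.
By~\eqref{e-LMap} we have $w+y-\lambda(w+y')\in K_\xi$ for some $\lambda\in\F$, and $K_\xi\le Y$ forces $\lambda=1$.
Thus $y-y'\in K_\xi$, and we apply~\eqref{e-LMap} once more.
\end{proof}

\section{Existence of Coproducts}\label{S-Copr}

Throughout this section let $\cM_i=(E_i,\rho_i)$, $i=1,\ldots,n$, be \qM{}s with loop spaces~$L_i$ and ranks~$r_i$, and let $\cS=(E,\rho)$ be their direct sum.
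We begin with three lemmas. The first one follows the treatment of classical matroids in \cite[Sec.~3]{HePa18}.

\begin{lemma}\label{L-Ground}
Let~$\CC$ be a category of \qM{}s whose morphisms are linear and include all linear strong maps.
If the~$\cM_i$ have a coproduct in~$\CC$, they have one of the form $(\cC,\iota_1,\ldots,\iota_n)$, where~$\cC$ has ground space~$E$.
\end{lemma}

\begin{proof}
The morphisms into $\cU_0(Y)$ are all linear maps into~$Y$. Hence the ground space of a coproduct is a coproduct of the vector spaces~$E_i$.
Transport the rank function to~$E$.
\end{proof}

\begin{lemma}\label{L-Flats}
Let $\cM_2,\ldots,\cM_n$ be quasi-free. If $F\le E$ is such that $F\cap E_i$ is a flat of~$\cM_i$ for all~$i$, then~$F$ is a flat of~$\cS$.
\end{lemma}

\begin{proof}
Suppose $\rho(F+\spa x)=\rho(F)$, and let~$X$ attain the minimum in~\eqref{e-DS} for $F+\spa x$.
For $i\ge2$, replacing~$X_i$ first by $X_i+L_i$ and then by~$L_i$ does not increase~$f_X$, because~$\cM_i$ is quasi-free.
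Thus we may assume $X_i=L_i\le F$ for $i\ge2$.
From $\rho(F)\le f_X(F)\le f_X(F+\spa x)=\rho(F)$ we obtain $x\in F+X$ and $f_X(F)=\rho(F)$.
Now $X'=F\cap X=(F\cap X_1)\oplus L_2\oplus\cdots\oplus L_n$ satisfies $\dim(F+X')/X'=\dim(F+X)/X$.
Hence $f_{X'}(F)\ge f_X(F)$ implies $\rho_1(F\cap X_1)=\rho_1(X_1)$, and therefore $X_1\le\overline{F\cap X_1}\le F\cap E_1$.
We conclude that $X\le F$ and $x\in F$.
\end{proof}

\begin{lemma}\label{L-RPLin}
Let $q=2$ and let~$\cM$ be a nonzero \qM{}. All rank-preserving $\cL$-maps with domain~$\cM$ are linear if and only if~$\cM$ has rank at least~$2$, or its loop space has codimension~$1$, or $\cM\cong\cO$.
\end{lemma}

\begin{proof}
Let~$L$ be the loop space and let~$\phi$ be rank-preserving. Then~$\phi$ has no zeros outside~$L$.
Thus, if~$\cM$ is nontrivial and the image of~$\phi$ has dimension at least~$2$, then~$S_\phi$ is the whole ground space, and~$\phi$ is linear by Theorem~\ref{T-LMap}.
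This settles the case of rank at least~$2$.
If~$\cM$ has rank~$1$, the only further maps are those with a $1$-dimensional image. They exist, their zero set is~$L$, and so they are linear if and only if~$L$ has codimension~$1$.
If~$\cM$ is trivial of dimension at least~$2$, the map to~$\cO$ that is~$1$ on all nonzero vectors is rank-preserving and nonlinear.
Finally, every $\cL$-map on~$\F_2$ is linear.
\end{proof}

Since~$\mathbf 0$ is initial, summands with zero ground space can be omitted from a coproduct.
Hence the following theorem, together with Theorem~\ref{T-DS}(c), covers all finite families in all six categories.

\begin{theo}\label{T-Copr}
Let $n\ge2$ and let all~$\cM_i$ be nonzero. Then $\cM_1,\ldots,\cM_n$ have a coproduct
\begin{enumerate}
\item in \qMat{l-s} if and only if at most one of them is not quasi-free;
\item in \qMat{l-rp} if and only if at most one of them is nontrivial;
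\item in \qMat{rp} if and only if $q=2$, all but one of them are isomorphic to~$\cO$, and the remaining one has rank at least~$2$ or a loop space of codimension~$1$.
\end{enumerate}
In these cases the direct sum is a coproduct. In \qMat{w} and \qMat{s} they have no coproduct.
\end{theo}

\begin{proof}
Suppose $(\cC,\xi_1,\ldots,\xi_n)$ is a coproduct in one of the categories, and~$\cN$ is a \qM{} on~$E$ for which all $\iota_i:\cM_i\longrightarrow\cN$ are morphisms.
Then the induced morphism $\cC\longrightarrow\cN$ is surjective, because its image is a subspace containing all~$E_i$.
We denote this morphism by~$\epsilon$ if $\cN=\cS$. Since $\epsilon\circ\xi_i=\iota_i$, each~$\xi_i$ is injective.
Fix a $1$-space $P\le E$ that lies in no~$E_i$.

We start with the last statement. Let $h:\cS\longrightarrow\cO$ be linear and nonzero on~$P$ and zero outside~$P$.
This map is weak and strong.
Now $h\circ\epsilon$ and the zero map are distinct morphisms $\cC\longrightarrow\cO$ whose composites with every~$\xi_i$ vanish.
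This contradicts the universal property.

(a) Let $\cM_2,\ldots,\cM_n$ be quasi-free and let $\tau_i:\cM_i\longrightarrow\cN$ be linear strong maps.
Set $\tau=\sum_i\tau_i\pi_i$. For each flat~$G$ of~$\cN$ we have $\tau^{-1}(G)\cap E_i=\tau_i^{-1}(G)$.
Hence~$\tau$ is strong on~$\cS$ by Lemma~\ref{L-Flats}, and~$\cS$ is a coproduct.

Conversely, let $(\cC,\iota_1,\ldots,\iota_n)$ be a coproduct as in Lemma~\ref{L-Ground}. We claim that
\begin{equation}\label{e-FlatsC}
  F\text{ is a flat of }\cC\Longleftrightarrow F\cap E_i\text{ is a flat of }\cM_i\text{ for all }i.
\end{equation}
``$\Rightarrow$'' holds because the~$\iota_i$ are strong.
For ``$\Leftarrow$'' let~$\cN_F$ be the \qM{} on~$E$ with rank function $\min\{1,\dim(V+F)/F\}$. Its flats are~$F$ and~$E$.
The maps $\iota_i:\cM_i\longrightarrow\cN_F$ are strong, and thus so is the identity $\cC\longrightarrow\cN_F$. This proves~\eqref{e-FlatsC}.

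Assume that neither~$\cM_1$ nor~$\cM_2$ is quasi-free, and let $i\in\{1,2\}$.
A maximal chain of flats from~$L_i$ to~$E_i$ has $r_i<\dim E_i/L_i$ steps.
Hence there are a flat~$F_i$ and vectors $a_i,b_i\in E_i$, linearly independent modulo~$F_i$, such that $b_i\in\overline{F_i+\spa{a_i}}$. Set
\[
  H=(F_1\oplus F_2\oplus E_3\oplus\cdots\oplus E_n)+\spa{a_1+a_2},\qquad H'=H+\spa{b_1+b_2}.
\]
Both spaces meet~$E_i$ in~$F_i$ for $i=1,2$, and so they are flats of~$\cC$ by~\eqref{e-FlatsC}.
Let~$G$ be the closure of $H+\spa{a_1}$ in~$\cC$. It contains~$a_1$ and~$a_2$, and hence~$b_1$ and~$b_2$, again by~\eqref{e-FlatsC}.
Since $a_1\notin H'$, we have a chain of flats $H<H'<G$.
This is impossible because the rank of~$G$ exceeds that of~$H$ by at most~$1$.

(b) Let~$\cC$ be a coproduct in \qMat{l-rp} or in \qMat{rp}.
Since~$\epsilon$ is surjective, $\cC$ has rank $\sum_ir_i$.
The~$\iota_i$ are also rank-preserving maps into the truncation of~$\cS$ to rank $\max_ir_i$, and so~$\cC$ has rank $\max_ir_i$.
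Thus at most one~$r_i$ is positive.
Conversely, let $\cM_2,\ldots,\cM_n$ be trivial and let $\tau_i:\cM_i\longrightarrow\cN$ be linear and rank-preserving.
Then $\tau=\sum_i\tau_i\pi_i$ agrees with $\tau_1\pi_1$ modulo the loop space of~$\cN$. Hence~$\tau$ is rank-preserving on~$\cS$ by Theorem~\ref{T-DS}(b).

(c) Let~$\cC$ be a coproduct. By the proof of~(b) we may assume $r_2=\cdots=r_n=0$.
If $r_1=0$, then~$\cS$ and~$\cC$ are trivial. In that case~$h$ and the zero map are rank-preserving, and we obtain the same contradiction as above. Hence $r_1>0$.
Suppose $q>2$, and let $\alpha:\cS\longrightarrow\cS$ multiply the vectors of~$P$ by a scalar $\lambda\notin\{0,1\}$ and fix all others.
Then~$\alpha$ is rank-preserving, $\alpha\circ\epsilon\circ\xi_i=\iota_i$ for all~$i$, and $\alpha\circ\epsilon\ne\epsilon$, a contradiction. Hence $q=2$.

Fix~$k$ and let $\beta:\cM_k\longrightarrow\cN$ be a nonzero rank-preserving map.
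Let~$\cS'$ be the direct sum with~$\cM_k$ replaced by~$\cN$, and let $\epsilon':\cC\longrightarrow\cS'$ be induced by $\iota_k\circ\beta$ and the~$\iota_i$ for $i\ne k$.
The image of~$\epsilon'$ has dimension at least~$2$, and~$\epsilon'$ has no zeros outside the loop space of the nontrivial \qM{}~$\cC$.
Thus~$\epsilon'$ is linear by Theorem~\ref{T-LMap}.
The injective $\cL$-map~$\xi_k$ is linear too, since $q=2$.
Hence $\iota_k\circ\beta=\epsilon'\circ\xi_k$ is linear, and so is~$\beta$.
Now Lemma~\ref{L-RPLin} yields the stated condition.

Conversely, if the condition holds, then Lemma~\ref{L-RPLin} and Theorem~\ref{T-DS}(b) show that all rank-preserving maps with domain~$\cM_i$ or~$\cS$ are linear.
Thus~$\cS$ is a coproduct by~(b).
\end{proof}

For $\cM_1=\cM_2=\cU_1(\F^2)$ we recover \cite[Thms.~4.9 and 4.10]{GLJ23}.
The contradiction in part~(a) is a general version of the one derived there for this pair.

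We close this section by showing that linearity cannot be relaxed at all in Theorem~\ref{T-DS}(c).
Recall that strong maps are weak \cite{Ja22}.

\begin{theo}\label{T-Largest}
Let~$\CC$ be a category whose objects are all \qM{}s and whose morphisms are $\cL$-maps, including all linear strong maps.
\begin{enumerate}
\item If~$\cM$ has a coproduct with itself in~$\CC$, then every morphism with domain~$\cM$ is linear.
\item If all morphisms of~$\CC$ are weak and~$\CC$ has binary coproducts, then~$\CC$ is a subcategory of \qMat{l-w} and its coproducts are the direct sums.
\end{enumerate}
\end{theo}

\begin{proof}
(a) Let $(\cC,\xi_1,\xi_2)$ be the coproduct and let $p_1,p_2:\cC\longrightarrow\cM$ be the morphisms with $p_i\circ\xi_i=\id$ and $p_i\circ\xi_j=0$ for $j\ne i$.
Let $\beta:\cM\longrightarrow\cN$ be a morphism, and let~$Y$ and~$Y'$ be the ground spaces of~$\cM$ and~$\cN$.
The morphisms $x\mapsto(\beta(x),0)$ and $x\mapsto(0,x)$ induce a morphism $\eta_\beta:\cC\longrightarrow\cU_0(Y'\oplus Y)$.
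By uniqueness, its components, regarded as morphisms into $\cU_0(Y')$ and $\cU_0(Y)$, are $\beta\circ p_1$ and~$p_2$.
In particular, $\eta_{\id}=(p_1,p_2)$ is an $\cL$-map. It is surjective because its image contains both summands of $Y\oplus Y$.
Choose pre-images under $\eta_\id$ of a basis of the diagonal $\{(x,x)\mid x\in Y\}$, and let~$V$ be their span.
Then $\eta_\id(V)$ is the diagonal for dimension reasons.
Hence $\eta_\beta(V)=\{(\beta(x),x)\mid x\in Y\}$. This set is a subspace, which means that~$\beta$ is linear.
\\
(b) The first statement follows from~(a). Let~$\cC$ be a coproduct as in Lemma~\ref{L-Ground}.
The identity $\cC\longrightarrow\cS$ is a morphism of~$\CC$ and thus weak. The identity $\cS\longrightarrow\cC$ is weak by Theorem~\ref{T-DS}(c). Hence $\cC=\cS$.
\end{proof}

\section{Colimits of Arbitrary Finite Shape}\label{S-Colim}

In this section~$\JJ$ is a nonempty category with finitely many arrows, and $\JJ(i,j)$ is the set of arrows from~$i$ to~$j$.
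A category \emph{has $\JJ$-colimits} if every functor~$D$ from~$\JJ$ into it has a colimit.
The first three notions below are standard; see \cite{ML98,ARV10}.

\begin{defi}
For objects $i,j$ let $\JJ_{i,j}$ be the category of \emph{cospans} $(c:i\to k,\ s:j\to k)$, in which each $w:k\to k'$ is an arrow from $(c,s)$ to $(wc,ws)$.
\begin{enumerate}
\item An object~$t$ is \emph{weakly terminal} if $\JJ(j,t)\ne\emptyset$ for all~$j$. \emph{Weakly initial} objects are defined dually.
\item $\JJ$ is \emph{filtered} if all $\JJ_{i,j}$ are nonempty and for any parallel arrows $u,v$ there is a~$w$ with $wu=wv$.
\item $\JJ$ is \emph{sifted} if all $\JJ_{i,j}$ are nonempty and connected.
\item Let~$\equiv$ be the smallest equivalence relation on parallel arrows that is compatible with composition and satisfies $wu\equiv wv\Rightarrow u\equiv v$.
We call~$\JJ$ \emph{mono-filtered} if all $\JJ_{i,j}$ are nonempty and any two parallel arrows are equivalent.
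\end{enumerate}
\end{defi}

By finiteness, all $\JJ_{i,j}$ are nonempty if and only if~$\JJ$ has a weakly terminal object~$t$.
In this case the cocones under~$D$ with vertex~$\cN$ correspond bijectively to the morphisms $h:D(t)\longrightarrow\cN$ such that
\begin{equation}\label{e-Cocone}
  h\circ D(u)=h\circ D(v)\quad\text{for all objects }i\text{ and all }u,v\in\JJ(i,t).
\end{equation}

\begin{lemma}\label{L-Shapes}\
\begin{enumerate}
\item If~$\JJ$ is filtered, then all six categories have $\JJ$-colimits.
\item If~$\JJ$ has no weakly terminal object, then none of the five categories other than \qMat{l-w} has $\JJ$-colimits.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let~$t$ be weakly terminal. Treating the pairs of parallel arrows into~$t$ one after the other, we find $e\in\JJ(t,t)$ with $eu=ev$ for all of them.
In particular $e^2=e$, and~\eqref{e-Cocone} is equivalent to $h=h\circ D(e)$.
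By Remark~\ref{R-Basic}(a) the restriction of $D(t)$ to the image of $D(e)$ is a colimit.
\\
(b) Choose objects $a,b$ with $\JJ_{a,b}=\emptyset$. Let $J_a$ and $J_b$ be the sets of objects that receive an arrow from~$a$ and from~$b$, respectively. They are disjoint.
Set $D(j)=\cU_1(\F^2)$ for $j\in J_a\cup J_b$ and $D(j)=\mathbf 0$ otherwise, with identities and zero maps as morphisms.
A colimit of~$D$ is a coproduct of two copies of $\cU_1(\F^2)$, and this does not exist by Theorem~\ref{T-Copr}.
\end{proof}

The next result contains the obstruction for weak maps.
If two $2$-spaces with a common $1$-space are required to have rank at most~$1$, then either that $1$-space has rank~$0$ or their sum has rank at most~$1$, and neither option is freer than the other.

\begin{prop}\label{P-Weak}
Let~$\JJ$ be connected and not filtered. Then neither \qMat{l-w} nor \qMat{w} has $\JJ$-colimits.
\end{prop}

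\begin{proof}
Let~$\cV$ be a set of $2$-spaces in a vector space, any two of which meet trivially.
Assigning rank~$1$ to the members of~$\cV$ and rank $\min\{2,\dim V\}$ to all other subspaces~$V$ defines a \qM{} $\cM_\cV$; see \cite[Prop.~4.7]{GLJ22Gen}.
A linear map from $\cM_\cV$ to a \qM{} of rank at most~$2$ is weak if it sends each member of~$\cV$ to a space of rank at most~$1$.

Let $W=\spa{p,x_1,x_2}$ be a $3$-space, $T_1=\spa{p,x_1}$ and $T_2=\spa{p,x_2}$.
Let $\cN_1=\cU_1(W)$, and let~$\cN_2$ be the quasi-free \qM{} on~$W$ with loop space $\spa p$.
In both \qM{}s, $T_1$ and~$T_2$ have rank~$1$.
We will define a diagram of linear weak maps in which $D(k)=\cM_{\cV_k}$ has ground space $W\oplus Y(k)$, the morphisms commute with the projections onto~$W$, and each member of~$\cV_k$ projects onto~$T_1$ or~$T_2$.
The projections then form cocones with vertices~$\cN_1$ and~$\cN_2$.
Suppose~$D$ has a colimit~$\cC$ in either category, with rank function~$\rho_\cC$ and morphisms $\xi_k:D(k)\longrightarrow\cC$, and let $\epsilon_m:\cC\longrightarrow\cN_m$, $m=1,2$, be the induced morphisms.
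We will find subspaces $A_1,A_2$ with
\begin{equation}\label{e-A12}
  \rho_\cC(A_m)\le1\ \text{ and }\ \epsilon_2(A_m)=T_m\ \text{ for }m=1,2,\qquad p\in\epsilon_1(A_1\cap A_2).
\end{equation}
Then $\epsilon_2(A_1+A_2)=W$, and weakness of~$\epsilon_2$ and~$\epsilon_1$ gives $\rho_\cC(A_1+A_2)\ge2$ and $\rho_\cC(A_1\cap A_2)\ge1$.
This contradicts submodularity.

\underline{Case 1:} $\JJ_{a,b}=\emptyset$ for some $a,b$.
With $J_a,J_b$ as in the previous proof, set $\cV_k=\{T_1\}$ for $k\in J_a$, $\cV_k=\{T_2\}$ for $k\in J_b$, and $\cV_k=\emptyset$ otherwise.
Let $Y(k)=0$ and let all morphisms be the identity on~$W$.
Since~$\JJ$ is connected, all~$\xi_k$ are the same map~$\xi$. The spaces $A_m=\xi(T_m)$ satisfy~\eqref{e-A12}.

\underline{Case 2:} There are $u,v\in\JJ(i,j)$ such that $wu\ne wv$ for all~$w$.
Let $Y(k)=\F[\JJ(i,k)]\oplus\F[\JJ(i,k)]$. The arrows of~$\JJ$ act by composition on both summands and as the identity on~$W$.
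For $w\in\JJ(j,k)$ set
\[
   z_w=wu-wv\ne0,\qquad T'_w=\spa{(p,z_w,0),\,(x_2,0,z_w)},
\]
and let $\cV_k=\{T_1\}\cup\{T'_w\mid w\in\JJ(j,k)\}$.
Since $z_w\ne0$, the space~$T'_w$ meets~$T_1$ trivially, and~$T'_w$ and~$T'_{w'}$ meet trivially unless $z_w=z_{w'}$, in which case they coincide.
An arrow~$w'$ maps~$T_1$ to~$T_1$ and~$T'_w$ to~$T'_{w'w}$. Hence~$D$ is a diagram as required.
We have $\xi_j(p,u,0)=\xi_i(p,1_i,0)=\xi_j(p,v,0)$.
Thus Corollary~\ref{C-Rigid} yields $\spa{\xi_j(p,u-v,0)}=\spa{\xi_j(p,0,0)}$.
Therefore $A_1=\xi_j(T_1)$ and $A_2=\xi_j(T'_{1_j})$ both contain $\xi_j(p,0,0)$, and they satisfy~\eqref{e-A12}.
\end{proof}

\begin{theo}\label{T-Colim}\
\begin{enumerate}
\item \qMat{l-w} has $\JJ$-colimits if and only if each connected component of~$\JJ$ is filtered.
\item \qMat{w} has $\JJ$-colimits if and only if~$\JJ$ is filtered.
\item \qMat{l-s} has $\JJ$-colimits if and only if~$\JJ$ has a weakly terminal object.
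\item \qMat{l-rp} has $\JJ$-colimits if and only if~$\JJ$ is mono-filtered.
\end{enumerate}
\end{theo}

\begin{proof}
(a) If all components are filtered, take the direct sum of the colimits over the components.
Otherwise use Proposition~\ref{P-Weak} on one component and put~$\mathbf 0$ on the others.

In (b)--(d) we may assume by Lemma~\ref{L-Shapes}(b) that~$\JJ$ has a weakly terminal object~$t$, and in particular that~$\JJ$ is connected.
Then~(b) follows from Lemma~\ref{L-Shapes}(a) and Proposition~\ref{P-Weak}.

(c) Let~$K$ be the sum of the images of the maps $D(u)-D(v)$, where $u,v$ are parallel arrows into~$t$.
A linear map~$h$ satisfies~\eqref{e-Cocone} if and only if $h(K)=0$. Hence $D(t)/K$ is a colimit by Remark~\ref{R-Basic}(b).

(d) Let~$\JJ$ be mono-filtered. A linear rank-preserving map induces an injective map between the quotients of the ground spaces by the loop spaces.
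Call parallel arrows related if their images under~$D$ induce the same such map.
This relation has the properties that define~$\equiv$, and so any two parallel arrows are related.
Thus the space~$K$ from~(c) lies in the loop space of $D(t)$, and $D(t)/K$ is again a colimit.

Conversely, let $u,v\in\JJ(i,j)$ with $u\not\equiv v$. Let $D(k)$ be the free \qM{} on $\F[\JJ(i,k)/{\equiv}]$, with the arrows acting by composition.
These linear maps are injective and hence rank-preserving.
Every linear cocone annihilates the nonzero vector $[u]-[v]$ of $D(j)$. Thus~$D$ has no rank-preserving cocone.
\end{proof}

In the two remaining categories the answer depends on the field.

\begin{theo}\label{T-ColimS}
Let~$\CC$ be \qMat{s} or \qMat{rp}.
\begin{enumerate}
\item If~$\CC$ has $\JJ$-colimits, then~$\JJ$ is sifted.
\item If $q=2$, then~$\CC$ has $\JJ$-colimits if and only if~$\JJ$ is sifted.
\item If~$q$ is not a prime, then~$\CC$ has $\JJ$-colimits if and only if~$\JJ$ is filtered.
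\end{enumerate}
\end{theo}

\begin{proof}
By Lemma~\ref{L-Shapes}(b) we may assume that there is a weakly terminal object~$t$.
Recall that all $\cL$-maps between trivial \qM{}s are morphisms of~$\CC$.

(a) Suppose $\JJ_{i,j}$ is not connected. Then there are cospans $(u,a)$ and $(v,b)$ with vertex~$t$ in different components.
Let $D(k)$ be the trivial \qM{} on $\F^2\oplus\F[\JJ(i,k)]\oplus\F[\JJ(j,k)]$, with the arrows acting as the identity on~$\F^2$ and by composition on the other summands.
Let~$\beta_k$ be the bilinear form on $\F[\JJ(i,k)]\times\F[\JJ(j,k)]$ whose value at a cospan is~$1$ if it lies in the component of $(u,a)$ and~$0$ otherwise. Define
\[
  h_k\big((c,d),y,y'\big)=c^{-1}\beta_k(y,y')\ \text{ if }c\ne0,\qquad h_k\big((0,d),y,y'\big)=0.
\]
These maps commute with scalar multiplication and form a cocone with vertex~$\cO$.
The projections onto $\cU_0(\F^2)$ form a cocone as well.
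Suppose~$D$ has a colimit with morphisms~$\xi_k$, and let $p=(1,0)$.
Then $\xi_t(p,u,0)=\xi_t(p,v,0)$ and $\xi_t(p,0,a)=\xi_t(p,0,b)$.
Applying Corollary~\ref{C-Rigid} twice, we obtain $\spa{\xi_t(p,u,a)}=\spa{\xi_t(p,v,b)}$.
This is impossible since~$h_t$ factors through~$\xi_t$, while $h_t(p,u,a)=1$ and $h_t(p,v,b)=0$.

(b) Let~$\JJ$ be sifted and let~$D$ be a diagram. Choose $e\in\JJ(t,t)$ such that the image~$B$ of $D(e)$ has minimal dimension.
Passing to a power, we may assume $e^2=e$.
By minimality, $D(ew)$ maps~$B$ bijectively onto~$B$ for every $w\in\JJ(t,t)$.
Let~$\sim$ be the equivalence relation on~$B$ generated by $D(eu)(x)\sim D(ev)(x)$, where $u,v\in\JJ(i,t)$ and~$x$ is a vector of $D(i)$.
Denote the class of~$b$ by $\kappa(b)$.

\underline{Claim:} $D(eu)(x)+b\sim D(ev)(x)+b$ for all such $u,v,x$ and all $b\in B$.
\\
This is clear if there is only one class or if~$\sim$ is equality. Hence we may assume that there are at least two classes and that $\dim B\ge2$.
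Fix~$x$ and~$b$. For a cospan $(c:i\to k,\ s:t\to k)$ and $a\in\JJ(k,t)$ set
\[
   \Psi(c,s)=\kappa\big(D(eac)(x)+D(eas)(b)\big).
\]
We show that this does not depend on~$a$. Let $a'\in\JJ(k,t)$ and set $f=D(ea)$, $g=D(ea')$, $y=D(c)(x)$, $B'=D(s)(B)$ and $b'=D(s)(b)$.
Then $\kappa\circ f=\kappa\circ g$, and we need $\kappa(f(y)+f(b'))=\kappa(g(y)+g(b'))$.
Both~$f$ and~$g$ map~$B'$ bijectively onto~$B$. Thus $B'\le S_f\cap S_g$, and by Theorem~\ref{T-LMap} the maps are linear on~$S_f$ and~$S_g$, respectively.
If $y\in S_f\cap S_g$, the two sides equal $\kappa(f(y+b'))$ and $\kappa(g(y+b'))$.
If $y\notin S_f\cup S_g$, they equal $\kappa(f(b'))$ and $\kappa(g(b'))$. In both cases they agree.
If $y\in S_f\setminus S_g$, then $f(y+B')=B$ and $g(y+B')=\{0\}$, and there would be only one class. The case $y\in S_g\setminus S_f$ is excluded in the same way.
Hence~$\Psi$ is well defined, and this implies $\Psi(wc,ws)=\Psi(c,s)$.
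Since $\JJ_{i,t}$ is connected, $\Psi(u,1_t)=\Psi(v,1_t)$. This is the claim.

The set $K=\{z\in B\mid b+z\sim b\text{ for all }b\in B\}$ is an $\F_2$-subspace, and the claim shows that the classes of~$\sim$ are its cosets.
For $\CC=\qMat{rp}$ the relation~$\sim$ preserves membership in the loop space, and so~$K$ lies in the loop space.
Finally, $h$ satisfies~\eqref{e-Cocone} if and only if $h=h\circ D(e)$ and~$h$ is constant on the classes of~$\sim$.
Hence $(D(t)|_B)/K$ is a colimit by Remark~\ref{R-Basic}(a),(b).

(c) By~(a) and Lemma~\ref{L-Shapes}(a) it suffices to find a diagram without a colimit when~$\JJ$ is sifted and not filtered.
Suppose any two arrows with a common domain can be completed to a commutative square.
Then any two objects of the connected category $\JJ_{i,j}$ have arrows to a common object.
For $(u,1_j)$ and $(v,1_j)$ this gives $wu=wv$, and~$\JJ$ would be filtered.
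Hence there are arrows $u:i\to j$ and $v:i\to j'$ for which the sets $R_u$ and~$R_v$ of all arrows of the form~$wu$ and~$wv$, respectively, are disjoint.
Set $R=R_u\cup R_v$. Then $1_i\notin R$, since for instance $1_i=wu$ would give $v=vwu\in R_u\cap R_v$.

Let $Y(k)=\F[\JJ(i,k)\setminus R]$. An arrow~$w$ acts linearly by sending a basis element~$g$ to~$wg$ if $wg\notin R$ and to~$0$ otherwise.
Let~$\theta_w$ be the linear form with $\theta_w(g)=1$ if $wg\in R_v$ and $\theta_w(g)=0$ otherwise.
Checking on basis elements gives $\theta_{w'w}(y)=\theta_w(y)+\theta_{w'}(wy)$.
Since~$q$ is not a prime, the characteristic of~$\F$ is at most $q-1$.
Thus there is a nontrivial homomorphism $\gamma\mapsto\sigma_\gamma$ from $(\F,+)$ to the symmetric group on the set~$\F^*$.
Let $D(k)=\cU_0(\F^2\oplus Y(k))$, and let $D(w)$ be the linear map $(c,d,y)\mapsto(c,d,wy)$, modified on the vectors with $d=0\ne c$ as follows:
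\[
   D(w)\big(c\cdot(1,0,y)\big)=\sigma_{\theta_w(y)}(c)\cdot(1,0,wy).
\]
The modification does not change the image of any $1$-space, and so $D(w)$ is an $\cL$-map. The identity for~$\theta$ makes~$D$ a functor.

Suppose~$D$ has a colimit with morphisms~$\xi_k$. We have $\theta_u(1_i)=0$ and $\theta_v(1_i)=1$.
Evaluating~$\xi_i$ at $c\cdot(1,0,\gamma1_i)$ therefore gives $\xi_j(c,0,0)=\xi_{j'}(\sigma_\gamma(c),0,0)$ for all $c\in\F^*$ and $\gamma\in\F$.
Hence~$\xi_{j'}$ is not injective on $\F^2\oplus0$.
On the other hand, for $\mu\in\{0,1\}$ set $h^\mu(c,d,y)=d$ if $c=\mu d$ and $h^\mu(c,d,y)=0$ otherwise.
These maps vanish for $d=0$ and thus define two cocones with vertex~$\cO$.
They show that $\xi_{j'}(0,1,0)$ and $\xi_{j'}(1,1,0)$ are linearly independent.
Hence~$\xi_{j'}$ is injective on $\F^2\oplus0$, a contradiction.
\end{proof}

\section{Limits in Categories of $q$-Matroids}\label{S-Lim}

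We place the dual of $\cM=(E,\rho)$ on the dual space~$E^*$.
Thus $\cM^*=(E^*,\rho^*)$ with $\rho^*(A)=\dim A+\rho(A^\perp)-\rho(E)$, where $A^\perp\le E$ is the annihilator of~$A$.
This is a \qM{}, and $\cM^{**}=\cM$ under the canonical identification \cite{JuPe18}.
If~$\cM$ is quasi-free with loop space~$L$, then~$\cM^*$ is quasi-free with loop space~$L^\perp$.
For identity maps the next result is \cite[Lem.~2.23]{CJJ24}.

\begin{prop}\label{P-Dual}
If $f:\cM\longrightarrow\cN$ is a linear strong map, then so is its transpose $f^*:\cN^*\longrightarrow\cM^*$.
Hence \qMat{l-s} is equivalent to its opposite category.
\end{prop}

\begin{proof}
Let~$F$ be a flat of~$\cM^*$, $A=(f^*)^{-1}(F)$ and $B=A+\spa y$ with $y\notin A$.
Suppose $\rho_\cN^*(B)=\rho_\cN^*(A)$. Then $\rho_\cN(A^\perp)=\rho_\cN(B^\perp)+1$, and so $\overline{B^\perp}\cap A^\perp=B^\perp$.
Since $f^*(y)\notin F$, the space $f^*(A)$ has codimension~$1$ in $f^*(B)$.
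The annihilators of these two spaces are $f^{-1}(A^\perp)$ and $f^{-1}(B^\perp)$, and the flat $f^{-1}(\overline{B^\perp})$ meets the former in the latter.
Hence $\rho_\cM(f^{-1}(A^\perp))=\rho_\cM(f^{-1}(B^\perp))+1$, that is, $\rho_\cM^*(f^*(B))=\rho_\cM^*(f^*(A))$.
This gives $f^*(y)\in\overline{f^*(A)}\le F$, a contradiction. Thus~$A$ is a flat.
\end{proof}

\begin{theo}\label{T-Prod}
Let $n\ge2$. The \qM{}s $\cM_i=(E_i,\rho_i)$, $i=1,\ldots,n$, with loop spaces~$L_i$ have a product
\begin{enumerate}
\item in \qMat{l-s} if and only if at most one of them is not quasi-free;
\item in \qMat{l-w} if and only if at most one of them is nontrivial or all have rank at most~$1$;
\item in \qMat{l-rp} if and only if one of them is trivial or $|E_i/L_i|=2$ for all~$i$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) follows from Proposition~\ref{P-Dual} and Theorem~\ref{T-Copr}(a).

(b) In the stated cases $V\mapsto\max_i\rho_i(\pi_i(V))$ is a rank function on $E=\bigoplus_iE_i$, and it clearly defines a product.
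Otherwise we may assume that $\rho_1(\spa{x,y})=2$ and $\rho_2(\spa z)=1$ for some $x,y\in E_1$ and $z\in E_2$.
Using maps from free \qM{}s, we see as in Lemma~\ref{L-Ground} that a product can be taken of the form $(E,\hat\rho)$ with projections~$\pi_i$.
All~$\pi_i$ are weak on $\cU_1(\spa{x,z})$, and thus $\hat\rho(\spa{x,z})\le1$. Likewise $\hat\rho(\spa{y,z})\le1$.
But $\hat\rho(\spa z)\ge1$ and $\hat\rho(\spa{x,y,z})\ge2$, which contradicts submodularity.

(c) If some~$\cM_i$ is trivial, then every cone has a trivial vertex, and $\cU_0(\bigoplus_iL_i)$ is a product.
If $|E_i/L_i|=2$ for all~$i$, then the tuples whose entries lie all inside or all outside the~$L_i$ form a subspace of~$E$.
Every cone maps into it, and with the rank function $V\mapsto\rho_1(\pi_1(V))$ it is a product.
Otherwise all~$\cM_i$ are nontrivial and, say, $|E_1/L_1|>2$.
Choose $x_i\in E_i\setminus L_i$ and $x_1'\in E_1\setminus L_1$ with $x_1-x_1'\notin L_1$.
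The tuples $(x_1,x_2,\ldots,x_n)$ and $(x_1',x_2,\ldots,x_n)$ define cones with vertex $\cU_1(\F)$.
Hence a product contains vectors with these projections.
Their difference spans a space whose first projection has rank~$1$ and whose second projection is zero, which is impossible.
\end{proof}

\begin{theo}\label{T-Lim}
Let~$\JJ$ be a nonempty finite category.
Each of \qMat{l-w} and \qMat{l-s} has all limits of shape~$\JJ$ if and only if~$\JJ$ has a weakly initial object.
The category \qMat{l-rp} has all limits of shape~$\JJ$ if and only if~$\JJ$ is connected.
\end{theo}

\begin{proof}
For \qMat{l-s} use Proposition~\ref{P-Dual} and Theorem~\ref{T-Colim}(c).
Consider \qMat{l-w}. If~$s$ is weakly initial, restrict $D(s)$ to the subspace on which $D(u)=D(v)$ for all parallel arrows $u,v$ with domain~$s$. This is a limit by Remark~\ref{R-Basic}(a).
If there is no weakly initial object, dualize the diagram in the proof of Lemma~\ref{L-Shapes}(b), using $\cU_2(\F^2)$ and the fact that~$\mathbf 0$ is terminal.
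Its limit would be a product of two copies of $\cU_2(\F^2)$, contrary to Theorem~\ref{T-Prod}(b).

Consider \qMat{l-rp}. Let~$\JJ$ be connected, and form the limit of the ground spaces with its projections~$p_j$.
The rank of $p_j(V)$ in $D(j)$ does not depend on~$j$. It defines a rank function, and the resulting \qM{} is a limit.
If~$\JJ$ is not connected, the constant diagram with value $\cU_2(\F^2)$ has no limit by Theorem~\ref{T-Prod}(c).
\end{proof}

\begin{prop}\label{P-NonLin}
None of \qMat{w}, \qMat{s}, \qMat{rp} has binary products, pullbacks or equalizers.
\end{prop}

\begin{proof}
Let $P_1,P_2,P_3$ be distinct $1$-spaces of~$\F^2$.
For $i=1,2$ let $f_i:\cU_0(\F^2)\longrightarrow\cO$ be linear and nonzero on~$P_i$ and zero outside~$P_i$.
Suppose~$\cO$ has a product with itself, and let~$f$ be induced by~$f_1$ and~$f_2$.
Then $f(P_1)$ and $f(P_2)$ are distinct $1$-spaces, and so~$f$ is injective.
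But the restriction of~$f$ to~$P_3$ has the same components as the zero map and hence vanishes, a contradiction.
A pullback of $\cO\longrightarrow\mathbf 0\longleftarrow\cO$ would be such a product.
Finally, let $g:\cU_0(\F^2)\longrightarrow\cO$ be an $\cL$-map with zero set $P_1\cup P_2$.
The image of an equalizer of~$g$ and~$0$ would be equal to $P_1\cup P_2$, which is not a subspace.
\end{proof}

The shape of a coequalizer has a weakly terminal object, but it is not filtered, sifted or mono-filtered.
The shape of a pushout is connected and has no weakly terminal object.
Hence Theorems~\ref{T-Copr}, \ref{T-Colim}, \ref{T-ColimS}(a), \ref{T-Lim} and Proposition~\ref{P-NonLin} give the following answer to \cite[Open Problem~(2)]{GLJ23}.
Its first column is the main result of that paper.

\begin{cor}\label{C-Table}
For every~$q$, the following table shows whether all (co)limits of the given kind exist. Products and coproducts are binary.
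\begin{center}
\begin{tabular}{l|ccc|ccc}
 & coproducts & coequalizers & pushouts & products & equalizers & pullbacks\\ \hline
\qMat{l-w} & yes & no & no & no & yes & no\\
\qMat{l-s} & no & yes & no & no & yes & no\\
\qMat{l-rp} & no & no & no & no & yes & yes\\
\qMat{w} & no & no & no & no & no & no\\
\qMat{s} & no & no & no & no & no & no\\
\qMat{rp} & no & no & no & no & no & no
\end{tabular}
\end{center}
\end{cor}

Classical matroids with strong maps have the same row as \qMat{l-w} \cite[Sec.~3]{HePa18}.
Thus, in passing from them to \qM{}s with linear strong maps, one loses coproducts and gains coequalizers.

\section{Coproducts for $\cL$-Classes}\label{S-Classes}

In \cite[Sec.~6]{GLJ23} two $\cL$-maps are identified if they induce the same map on subspaces.
The resulting \emph{$\cL$-classes} are the morphisms of six further categories, where a class counts as linear if it contains a linear map.
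By \cite[Thm.~6.1]{GLJ23} only one of them has coproducts, and only if $q=2$.
For $q=2$ every class consists of a single map, and so Theorem~\ref{T-Copr} applies without change.
For the other fields the failure is total.

\begin{theo}
Let $q>2$ and $n\ge2$. No family of~$n$ nonzero \qM{}s has a coproduct in any of the six categories of $\cL$-classes.
\end{theo}

\begin{proof}
Suppose~$\cC$ is a coproduct, and let~$\epsilon$ represent the class $\cC\longrightarrow\cS$ induced by the~$\iota_i$.
As before,~$\epsilon$ is surjective.
Let~$\alpha$ be the linear map that multiplies~$E_1$ by a scalar $\lambda\notin\{0,1\}$ and fixes the other~$E_i$ pointwise.
By~\eqref{e-DS} it is an automorphism of~$\cS$, and $\alpha\circ\iota_i$ lies in the class of~$\iota_i$ for all~$i$.
Hence $\alpha\circ\epsilon$ and~$\epsilon$ lie in the same class, and so~$\alpha$ fixes every $1$-space.
This fails for $\spa{x_1+x_2}$ with $x_i\in E_i\setminus0$.
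\end{proof}

\section*{Open Problems}
\begin{enumerate}
\item[(1)] Let~$q$ be an odd prime. We have shown that \qMat{s} and \qMat{rp} have $\JJ$-colimits if~$\JJ$ is filtered, and only if~$\JJ$ is sifted. What is the exact condition?
For limits in the three nonlinear categories we have treated only the standard shapes.
\item[(2)] Theorem~\ref{T-Colim} concerns all diagrams of a given shape, whereas Theorem~\ref{T-Copr} concerns each individual family.
Is there a similarly explicit criterion for an individual pushout to exist in \qMat{l-w}?
\end{enumerate}

\end{document}
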